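# Reflection resonances in step-disordered waveguides: the line shape without adjustable parameters

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study coherent transport through waveguides whose hard walls consist of steps of fixed width and random height. Their reflection resonances have so far been described by a term of fourth order in the roughness $\sigma$ that contains two adjustable parameters. We derive the line shape of the mean logarithmic transmission from the Helmholtz equation with sharp steps, without adjustable parameters and with an error bound. The result holds for any number of open modes and any correlation between the two walls. It shows that the resonances are stop bands of a Bragg grating formed by the step corners. Their height and width scale as $\sigma^2\ln(1/\sigma)$ rather than $\sigma^4$, so that at weak disorder they exceed the entire Born background.

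## 1. Introduction

Wall roughness limits the transmission of microwave guides, optical fibres and quantum wires. For a small rms height $\sigma$ it is usually treated in the Born approximation, where each scattering rate is proportional to $\sigma^2$ times the power spectrum of the wall [1]. A popular test case is a wall made of steps with a common width $\Delta$ and independent heights. Its spectrum has zeros, and the Born approximation therefore predicts that a mode with longitudinal wavenumber $k_n=\pi M/\Delta$, $M$ integer, is not reflected into itself.

Doppler *et al* [2] found numerically that the reflection has peaks at just these points. They attributed the peaks to square-gradient scattering [3, 4], a term of order $\sigma^4$. This term diverges for vertical steps. It was made finite by a smoothing length $\rho$ and an effective number of steps $N_{\rm eff}$, with values selected by comparison with the data. Repeated scattering between modes was added through a qualitative estimate.

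Related work leaves the sharp-step problem open. Square-gradient Bragg reflection has been derived for individual smooth walls [5], and diffusion limits including evanescent modes are known for smooth stationary walls [6]. The closest analytical results concern one-dimensional potential steps. There Díaz *et al* [7] interpreted the resonance as an incipient forbidden band, and Herrera-González *et al* [8] derived a Lorentzian peak of order $\sigma^2$ in the Lyapunov exponent. That model has one channel, no corners and no evanescent modes.

Here we solve the multimode problem with sharp steps, up to an error that is small compared with $\sigma^2$. Two observations make this possible. First, a jump of height $J$ acts as a point scatterer of strength $(J^2/\pi)\ln(1/|J|)$. This strength is positive for either sign of $J$, so the jumps form a periodic grating on average. Second, the moments of the resonant reflection amplitude obey a closed recursion, however many modes are open.

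Some ingredients are classical. The logarithm of a single small step is familiar from waveguide junctions [9], and Bessel functions of the kind found below solve the one-channel Dirac equation with a white-noise potential [10]. To our knowledge, the controlled reduction of the waveguide problem, its multimode solution and the resulting scaling laws are new.

## 2. Model

We solve $(\nabla^2+k^2)u=0$ in the region $-h^-(x)<y<1+h^+(x)$, with $u=0$ on the walls. Lengths are measured in units of the lead width $d$. With $x_j=j\Delta$, the outward wall displacements are $h^\pm=h_j^\pm=\sigma\xi_j^\pm$ for $x_{j-1}<x<x_j$, $j=1,\dots,N$. They vanish outside the sample of length $L=N\Delta$.

The pairs $(\xi_j^+,\xi_j^-)$ are independent and identically distributed, and each component is bounded, with zero mean and unit variance. The correlation $\chi=\langle\xi_j^+\xi_j^-\rangle$ is arbitrary. The three classes of [2] are

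1. *symmetric* walls, $\chi=1$;
2. *antisymmetric* walls, $\chi=-1$;
3. *nonsymmetric* (independent) walls, $\chi=0$.

We fix $k>\pi$ with $k/\pi$ non-integer. There are $N_d=\lfloor k/\pi\rfloor$ open modes, with $k_m=\sqrt{k^2-m^2\pi^2}$. We exclude the single case $N_d=1$, $\chi=-1$, in which all Born rates vanish. The channels are labelled by $\alpha=\pm m$, with $k_{-m}=-k_m$ and

$$\psi_\alpha=k_m^{-1/2}\sin(m\pi y)\,e^{ik_\alpha x}.$$

Their outward normal derivatives on the flat walls are $g^-_\alpha=-\sqrt{P_m}\,e^{ik_\alpha x}$ and $g_\alpha^+=(-1)^m\sqrt{P_m}\,e^{ik_\alpha x}$, where $P_m=\pi^2m^2/k_m$.

We select a mode $n$ and an integer $M\ge1$, and vary $\Delta$ near $\Delta_0=\pi M/k_n$. The detuning is

$$\vartheta=k_n-\pi M/\Delta,\qquad |\vartheta|\le\sigma^{3/2}.\tag{1}$$

This window will turn out to be much wider than the resonance. We assume that no other resonance coincides with the selected one: for open modes $m_1,\dots,m_4$,

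$$(k_{m_1}+k_{m_2}+k_{m_3}+k_{m_4})\Delta_0\notin2\pi\mathbb Z\quad\text{unless } m_1=\dots=m_4=n .\tag{2}$$

This excludes only countably many $k$. It holds at every resonance for the value $k=2.55\pi$ of [2], because $k_1/k_2=\sqrt{2201/1001}$ is irrational.

Our observable is the attenuation rate

$$\gamma(L)=-\frac1L\langle\ln\det t^\dagger t\rangle ,\tag{3}$$

where $t$ is the $N_d\times N_d$ transmission matrix. Throughout, $\ell=\ln(1/\sigma)$, $\epsilon=\sigma\ell$, and $\sigma$ is sufficiently small. The constants $c,C>0$ and those in $O(\cdot)$ may depend on $k$, $n$, $M$ and the law of $\xi^\pm$. They do not depend on $\sigma$, $\vartheta$, $L$ or the realization.

## 3. Analytical method

### 3.1. Coefficients and main result

All coefficients in this subsection are evaluated at $\Delta=\Delta_0$. The Born rates for forward and backward scattering are the same as in [2],

$$\frac1{L^{(f,b)}_{mm'}}=2\big[1+(-1)^{m+m'}\chi\big]P_mP_{m'}\sigma^2\,W(k_m\mp k_{m'}),\qquad W(q)=\frac{4\sin^2(q\Delta/2)}{\Delta q^2}.\tag{4}$$

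They determine the phase diffusion rate of mode $n$ and its rate of scattering into other modes,

$$D=\frac1{L^{(f)}_{nn}},\qquad \Gamma_n=\sum_{m\ne n}\Big(\frac1{L^{(f)}_{nm}}+\frac1{L^{(b)}_{nm}}\Big).\tag{5}$$

By (2) and the exclusion made above, $D+\Gamma_n\ge c\sigma^2$.

We also need a forward and a backward self-energy,

$$\Sigma_f=P_n\sigma^2\!\int_{-Q}^{Q}\!\frac{dq}{2\pi}\,W(q-k_n)\lambda_n(q),\qquad
\Sigma_b=P_n\sigma^2\!\int_{-Q}^{Q}\!\frac{dq}{2\pi}\,\frac{q-k_n}{q+k_n}W(q-k_n)\lambda_n(q),\tag{6}$$

where

$$\lambda_n(q)=2s\,\frac{\cosh s+(-1)^n\chi}{\sinh s},\qquad s^2=q^2-k^2-i0 .\tag{7}$$

The cutoff $Q$ is not a free parameter. The exact field near a step fixes it to be (appendix A.4)

$$Q=\frac{2\pi e^{1/2-\gamma_E}}{J_*},\qquad \ln J_*=\frac1{4\sigma^2}\sum_\pm\big\langle (J^\pm)^2\ln|J^\pm|\big\rangle .\tag{8}$$

Here $\gamma_E$ is Euler's constant and $J^\pm=h_2^\pm-h_1^\pm$. For heights uniform in $[-\delta/2,\delta/2]$, as in [2], $J_*=e^{-7/12}\delta$.

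Since $\lambda_n\simeq2|q|$ at large $q$, both self-energies have the same leading term,

$$\Sigma_{f,b}=\kappa+O(\sigma^2),\qquad \kappa=\frac{4n^2}{M}\,\sigma^2\ln\frac1\sigma .\tag{9}$$

The poles of (7) give ${\rm Im}\,\lambda_n=-2\pi\sum_m[1+(-1)^{n+m}\chi]P_m[\delta(q-k_m)+\delta(q+k_m)]$, and hence

$${\rm Im}\,\Sigma_f=-\frac{D+\Gamma_n}2,\qquad
|{\rm Im}\,\Sigma_b|\le\frac12\sum_{m\neq n}\frac{|k_m^2-k_n^2|}{k_m^2+k_n^2}\Big(\frac1{L^{(f)}_{nm}}+\frac1{L^{(b)}_{nm}}\Big).\tag{10}$$

**Main result.** *Let $\zeta=\Gamma_n/2+i({\rm Re}\,\Sigma_f-\vartheta)$. Under the assumptions of section 2,*

$$\boxed{\;\gamma(L)=\sum_{m,m'=1}^{N_d}\frac1{L^{(b)}_{mm'}}+2\,{\rm Re}\,\mathcal F+O\Big(\sigma^{9/4}\ell^6+\frac\ell L\Big)\;}\tag{11}$$

*with*

$$\mathcal F=\begin{cases}\Sigma_b\,\dfrac{I_{\zeta/D+1}(\Sigma_b/D)}{I_{\zeta/D}(\Sigma_b/D)}, & D>0,\\[3mm] \sqrt{\Sigma_b^2+\zeta^2}-\zeta, & D=0 .\end{cases}\tag{12}$$

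*Here $I_\nu$ is the modified Bessel function, and the root has positive real part.*

The first term of (11) is the Born background and the second is the resonance. The rest of this section proves (11) from two properties of the Helmholtz problem that are derived in the appendix.

### 3.2. Building the waveguide from blocks

The first property concerns the transfer matrix $\mathcal M$ of the open channels. If two samples $h$ and $h'$ of arbitrary lengths are joined, then (appendix A.2)

$$\mathcal M[h\cup h']=\mathcal M[h']\,\big(1+O(\epsilon^2)\big)\,\mathcal M[h].\tag{13}$$

The error accounts for the shared corner and for all evanescent coupling across the joint.

The second property concerns a block of $K=\lfloor\sigma^{-1/4}\rfloor$ steps that starts at $x=0$ and is attached to flat leads. Its scattering matrix is (appendix A.3)

$$S=1+S^{(1)}+S^{(2)}+O(\epsilon^2),\qquad S^{(1)}_{\alpha\beta}=i\sum_\pm\int h^\pm\,\bar g^\pm_\alpha g^\pm_\beta\,dx,\qquad S^{(2)}=O(K^2\epsilon^2).\tag{14}$$

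The mean of the second-order term is (appendix A.4)

$$\langle S^{(2)}_{\alpha\beta}\rangle=s_{\alpha\beta}\sum_{j=0}^{K-1}e^{i(k_\beta-k_\alpha)x_j}+O(\epsilon^2),\qquad s_{\alpha\beta}=O(\sigma^2\ell).\tag{15}$$

For the resonant mode, up to $O(\epsilon^2)$,

$$\langle S^{(2)}_{\pm n,\pm n}\rangle=-i\Sigma_fK\Delta,\qquad\langle S^{(2)}_{\pm n,\mp n}\rangle=-i\Sigma_bK\Delta .\tag{16}$$

Let $r$ be the reflection matrix of a sample for incidence from the right, referred to its right end. Flux conservation gives $\|r\|\le1$. We attach a new block, which is independent of $r$. By (13), the usual composition rules

$$r\to S^{+-}+S^{++}r(1-S^{-+}r)^{-1}S^{--},\qquad \ln|\det t|\to\ln|\det t|+\ln\left|\frac{\det S^{--}}{\det(1-S^{-+}r)}\right|\tag{17}$$

hold up to $O(\epsilon^2)$. The superscripts denote the outgoing and incoming directions. Moving the reference plane to the new end then multiplies $z=r_{nn}$ by $e^{2i\vartheta K\Delta}$.

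### 3.3. Closure of the moment equations

We expand (17) to second order and average over the new block. The neglected terms are $O(K^3\sigma\epsilon^2+K^2\sigma|\vartheta|)=O(\epsilon^2)$.

Only the elements $S_{n,-n}$, $S_{nm}$, $S_{-m,-n}$ and $S_{-m,m'}$, with $m,m'>0$, enter the new value of $z$ or $\det(1-S^{-+}r)$. At resonance $k_n\equiv-k_n$ modulo $2\pi/\Delta_0$. In each of these elements, step $j$ therefore contributes with a phase $e^{i(k_m+k_{m'})x_j}$ containing two *positive* wavenumbers.

It follows that every mean of $S^{(2)}$, and of a product of two elements of $S^{(1)}$, is a geometric sum of the type covered by (2). Such a sum stays bounded as $K$ grows unless all mode indices equal $n$. The bounded sums contribute $O(\epsilon^2)$. Thus all elements of $r$ other than $z$ drop out.

The remaining first-order elements are $S^{(1)}_{\pm n,\mp n}=O(K\sigma|\vartheta|)$ and $S^{(1)}_{nn}=S^{(1)}_{-n,-n}=i\varphi$, where $\langle\varphi\rangle=0$ and $\langle\varphi^2\rangle\simeq DK\Delta$. With (10) and (16), the increment $\delta z$ satisfies

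$$\langle\delta z\rangle=-K\Delta\big[i\Sigma_b(1+z^2)+2(\zeta+D)z\big]+O(\epsilon^2),\qquad\langle(\delta z)^2\rangle=-4DK\Delta\,z^2+O(\epsilon^2).\tag{18}$$

Since $|z|\le1$ and $\delta z=O(K\sigma)$, Taylor's formula gives, for all integers $p\geq1$,

$$\langle\delta(z^p)\rangle=-pK\Delta\big[2(\zeta+pD)z^p+i\Sigma_b(z^{p-1}+z^{p+1})\big]+O(p^3\epsilon^2).\tag{19}$$

Unitarity gives $|\det S^{--}|^2=\det[1-(S^{+-})^\dagger S^{+-}]$, whose mean logarithm yields the Born rates. The second rule in (17) thus becomes

$$-\langle\delta\ln\det t^\dagger t\rangle=K\Delta\Big[\sum_{m,m'}\frac1{L^{(b)}_{mm'}}+2\,{\rm Re}\,(i\Sigma_bz)\Big]+O(\epsilon^2).\tag{20}$$

### 3.4. Solution of the moment equations

Let $Z_p$ be the ensemble mean of $z^p$, averaged further over the starting points of the $\lfloor N/K\rfloor$ blocks. Fewer than $K$ steps are left over, and they affect (11) only by $O(1/L)$. Summing (19) over the blocks telescopes its left side, so that

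$$(HZ)_p+i\Sigma_b\delta_{p1}=O\Big(\frac{p^2\epsilon^2}K+\frac1{pL}\Big).\tag{21}$$

Here $H$ is the symmetric tridiagonal matrix with indices $p\geq1$, diagonal elements $2(\zeta+pD)$ and off-diagonal elements $i\Sigma_b$.

By (10), the Hermitian part of $H$ is at least $\Gamma_n+2D-2|{\rm Im}\,\Sigma_b|\ge c\sigma^2$. Hence $Hy=(1,0,0,\dots)$ has a unique square-summable solution.

Its decay follows from the Combes–Thomas argument [11]. Conjugating $H$ with ${\rm diag}(e^{c'p/\ell})$ changes it by at most $Cc'|\Sigma_b|/\ell$ in norm. For small $c'$ this is less than $c\sigma^2/2$, and so

$$\sum_pe^{2c'p/\ell}|y_p|^2\le C\sigma^{-4}.$$

The Cauchy–Schwarz inequality then gives $\sum p^2|y_p|\le C\sigma^{-2}\ell^{5/2}$ and $\sum|y_p|/p\le C\sigma^{-2}$. We multiply (21) by $y_p$, sum over $p$ and use $|Z_p|\le1$, to obtain

$$i\Sigma_bZ_1=\Sigma_b^2\,y_1+O(\sigma^{9/4}\ell^6+\ell/L).$$

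Together with (20), this is (11) with $\mathcal F=\Sigma_b^2y_1$.

It remains to find $y_1$. For $D>0$, put $\nu=\zeta/D$ and $\tau=\Sigma_b/D$. The recurrence $I_{\nu-1}-I_{\nu+1}=(2\nu/\tau)I_\nu$ shows that

$$y_p=(-i)^{p-1}\frac{I_{\nu+p}(\tau)}{\Sigma_bI_\nu(\tau)} .$$

The denominator is nonzero, since otherwise $H$ would have a null vector.

For $D=0$, put $A_\pm=\sqrt{\zeta\pm i\Sigma_b}$. Both radicands have positive real part by (10). Therefore $b=-i(A_+-A_-)/(A_++A_-)$ has modulus less than one. The solution is $y_p=(-i)^{p-1}b^p/\Sigma_b$, and $\Sigma_bb=A_+A_--\zeta$. This proves (12).

## 4. Resonance line shapes

### 4.1. Symmetric profiles

For symmetric walls all scattering matrices split into an even and an odd part, and section 3 applies to each part separately. In the two-mode waveguide of [2], each part has one channel. Then $\Gamma_n=0$, $\Sigma_b$ is real and the background vanishes. The attenuation length used in [2], defined by $\langle\ln T_n\rangle=-L/L_n$, is given by

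$$\frac1{L_n}=2\Sigma_b\,{\rm Re}\,\frac{I_{\nu+1}(\Sigma_b/D)}{I_\nu(\Sigma_b/D)},\qquad\nu=\frac{i({\rm Re}\,\Sigma_f-\vartheta)}D,\tag{22}$$

with the error stated in (11). Neither $\rho$ nor $N_{\rm eff}$ appears.

For $|\Sigma_b|\ll D$, expression (22) reduces to the Lorentzian $\Sigma_b^2D/[D^2+(\vartheta-{\rm Re}\,\Sigma_f)^2]$. This provides a check. If we let $M$ grow in (6), the integral is dominated by $q\approx\pm k_n$, and $\Sigma_b\to-4P_n^2\sigma^2/k_n$. The peak height becomes $4P_n^2\sigma^2/(k_n^2\Delta)$, which is the envelope of the oscillating Born rate. This height and the half-width $D$ agree with the one-dimensional result of [8].

### 4.2. Antisymmetric profiles

An antisymmetric waveguide has constant width, so $D=0$. This is the quantitative form of the explanation offered in [2] for the sharper resonances of this class. For two modes, (11) reads

$$\gamma\simeq2\,{\rm Re}\sqrt{\Sigma_b^2+\zeta^2}+\frac1{L^{(b)}_{12}}-\frac1{L^{(f)}_{12}} .\tag{23}$$

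The root is the decay constant of a lossy Bragg grating. Repeated scattering through the other mode is included, and it enters through $\Gamma_n$ and ${\rm Im}\,\Sigma_b$.

### 4.3. Nonsymmetric profiles

For two modes and independent walls, $D$ takes half its symmetric value and $\Gamma_n$ half its antisymmetric value. Both broadening mechanisms are present, and the Bessel functions in (12) have complex order and complex argument. The leading grating strength $\kappa$ is the same as in the other two classes, since each wall contributes separately to the logarithm in (9).

### 4.4. Weak-disorder limit

As $\sigma\to0$, the grating strength $\kappa$ exceeds $D$, $\Gamma_n$ and the background by a factor of order $\ell$. We take $L\to\infty$ first and keep $\vartheta/\kappa$ fixed. Then, for every $\chi$ and $N_d$ (appendix A.5),

$$\gamma=2\sqrt{\vartheta(2\kappa-\vartheta)}+o(\kappa),\qquad0<\vartheta/\kappa<2,\tag{24}$$

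while $\gamma=o(\kappa)$ for $\vartheta/\kappa$ outside $[0,2]$. The resonance is thus a stop band with a semicircular profile. With the width $d$ restored, its height and its full width in $\vartheta$ are both

$$2\kappa=\frac{8n^2\sigma^2}{Md^3}\ln\frac d\sigma .$$

The nominal resonance $k_n\Delta=\pi M$ lies at the edge of this band, not at its centre. For $\chi>-1$ we find there

$$\gamma\simeq\frac{\Gamma(2/3)}{\Gamma(1/3)}\,(6D\kappa^2)^{1/3}\propto\sigma^2\ln^{2/3}(1/\sigma),\tag{25}$$

which is the band-edge law of Derrida and Gardner [12] for a gap that is itself created by the disorder. For $\chi=-1$, the rate at this point is of order $\sigma^2\ln^{1/2}(1/\sigma)$.

The resonant term of [2] is proportional to $\sigma^4$. No fixed choice of $\rho$ and $N_{\rm eff}$ can therefore describe the weak-disorder limit. For the parameters of [2], however, $\ell$ is only about $4.5$. The $O(\sigma^2)$ terms in (9) are then not small, and (12) should be used rather than its limits.

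### 4.5. Finite waveguides

Equation (18) also gives the reflectance of a single sample. Let $L\le C/\kappa$ and $|\vartheta|\le C\kappa$. Each block changes $z$ by

$$K\Delta\big[-i\kappa(1+z^2)+2i(\vartheta-\kappa)z\big]+O(K\sigma^2),$$

plus a term with zero conditional mean and variance $O(K\sigma^2)$. The accumulated variance is $O(\sigma^2L)=O(1/\ell)$, and the bracket has Lipschitz constant $O(\kappa)$ on the unit disc. By Gronwall's inequality, $z$ follows the solution of the corresponding Riccati equation with $z(0)=0$. Hence

$$|r_{nn}|^2=\frac{\kappa^2\sinh^2(\varkappa L)}{\varkappa^2+\kappa^2\sinh^2(\varkappa L)},\qquad\varkappa^2=\vartheta(2\kappa-\vartheta),\tag{26}$$

with a root-mean-square error $O(\ell^{-1/2})$. The random waveguide reflects like the deterministic grating of coupled-mode theory [13].

For $\kappa L\ll1$, expression (26) grows as $L^2$. A linear fit to it has a slope proportional to the fitted length, which suggests why an effective number of steps was needed in [2].

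## 5. Summary

We have derived the line shape (11), (12) of the reflection resonances in waveguides with sharp random steps. It contains no adjustable parameter, covers any number of open modes and all three symmetry classes, and has an error smaller than $\sigma^2$ in long samples. At weak disorder the resonances are stop bands of height and width $\sigma^2\ln(1/\sigma)$.

For coupled modes our result gives the total rate (3), not the individual localization lengths. Coinciding resonances are excluded by (2), and the error estimate is asymptotic, with constants that we have not evaluated. We report no simulations and have not compared (11) with the numerical data of [2].

## Appendix

### A.1. Flattening the step profile

Consider a jump $J=h^-_{j+1}-h_j^-=\pi a$ of the lower wall, and put $w=x-x_j+iy$. The Schwarz–Christoffel map

$$F(w)=\sqrt{w^2-a^2}+a\ln\frac{w+\sqrt{w^2-a^2}}{|a|}-ih^-_{j+1},\qquad|F'|^2=\frac{|w+a|}{|w-a|},\tag{A.1}$$

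sends the upper half-plane onto the region above the step. The root behaves as $w$ at infinity, and the interval $[-|a|,|a|]$ is mapped onto the vertical face. For $|w|\ge2|a|$ we have the differentiable expansion

$$F=w+X+O(a^2/|w|),\qquad X=a\ln(2w/|a|)-ih^-_{j+1}.\tag{A.2}$$

Jumps of the upper wall are treated by reflection.

Let $r_0=\min(1,\Delta_0)/8$. We define a map $\Phi$ from the flat strip to the waveguide in three parts.

- In the half-disc of radius $r_0$ around each jump, $\Phi$ is given by $F$.
- Outside the half-discs of radius $2r_0$, it is $(x,y)\mapsto(x,\,y+y\tilde h^+-(1-y)\tilde h^-)$. Here $\tilde h^\pm$ is the profile smoothed within a distance $r_0/2$ of each jump.
- In between, we interpolate with a fixed smooth cutoff. Both maps send the wall to the same horizontal line there.

For small $\sigma$, $\Phi$ is a bijection. On *cell* $j$, defined by $|x-x_j|<\Delta/2$, it depends only on $h_j^\pm$ and $h_{j+1}^\pm$. Replacing $F-w$ by $X$ in the construction extends $X$ to a displacement field on the whole strip. Outside the half-discs of radius $r_0$, $X=O(\epsilon)$ and $\Phi={\rm id}+X+O(\sigma^2)$, together with their derivatives.

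The function $v=u\circ\Phi$ vanishes on the flat walls and satisfies $(\nabla^2+k^2+V)v=0$. Outside the half-discs, $V$ is a second-order differential operator with coefficients $O(\epsilon)$. Inside, $V=k^2(|F'|^2-1)$, so that $|V|\le2k^2|a|/y$.

Let $\|v\|_j$ be the Sobolev norm $W^{2,4}$ on cell $j$. It controls the $C^1$ norm, and hence $|v|/y$. Therefore

$$\|Vv\|_{L^4(\text{cell }j)}\le C\epsilon\|v\|_j .\tag{A.3}$$

All solutions of locally finite energy belong to this class. This follows from Hardy's inequality and elliptic regularity [14], applied first in $L^2$ and then in $L^4$. The sharp steps have thus become a regular perturbation of size $\epsilon$.

On any cross-section of the physical waveguide away from the jumps, define the amplitudes

$$c_\alpha(x)=-i\,{\rm sgn}(\alpha)\int(\bar\psi_\alpha\partial_xu-u\,\partial_x\bar\psi_\alpha)\,dy .$$

In the leads these are the usual mode amplitudes. With $\partial_\perp$ the outward normal derivative, Green's identity gives

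$$c_\alpha(x')-c_\alpha(x)=i\,{\rm sgn}(\alpha)\int_{\text{walls between }x\text{ and }x'}\bar\psi_\alpha\,\partial_\perp u\,ds .\tag{A.4}$$

On the walls $\psi_\alpha=O(\sigma)$, and the integral of $|\partial_\perp u|$ over the walls of cell $j$ is at most $C\|v\|_j$.

### A.2. Joining two waveguides

Fix a cell $j$ with left end $x_*$. Let $G_*$ be the inverse of $-(\nabla^2+k^2)$ in the flat strip that uses decaying kernels for the closed modes and zero initial data at $x_*$ for the open ones. The open kernels are bounded. The closed part maps $L^4$ on cell $l'$ to $W^{2,4}$ on cell $l$ with norm at most $Ce^{-3\mu|l-l'|}$, for a fixed $\mu>0$.

Thus $G_*V$ has norm $O(\epsilon)$ in both of the weighted norms

$$\|v\|_{(\mu)}=\sup_le^{-\mu|l-j|}\|v\|_l\qquad\text{and}\qquad\|v\|_{(2\mu)}.$$

Every bounded solution satisfies $v=\sum_\alpha b_\alpha\psi_\alpha+G_*Vv$ for some vector $b$. Conversely, this equation has a unique solution for each $b$, with $\|v-\sum b_\alpha\psi_\alpha\|_{(\mu)}\le C\epsilon|b|$. That solution is bounded, because in the leads it grows more slowly than any closed mode.

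Since $c(x_*)=b+O(\epsilon|b|)$, the amplitudes $c(x_*)$ determine the solution. By (A.4), they are propagated across cell $j$ by a matrix $1+B_j$ with

$$(B_j)_{\alpha\beta}=i\,{\rm sgn}(\alpha)\sum_\pm\int_{\text{cell }j}h^\pm\bar g_\alpha^\pm g^\pm_\beta\,dx+O(\epsilon^2).\tag{A.5}$$

The matrix $\mathcal M$ is the ordered product of these factors.

Now let two profiles agree on all cells $l$ with $|l-j|\le m$. For the same $b$, their solutions obey

$$v-v'=G_*V(v-v')+G_*(V-V')v' .$$

The last term has $(2\mu)$-norm at most $C\epsilon e^{-\mu m}|b|$, because $v'$ is bounded in the $(\mu)$-norm. Hence $\|v-v'\|_j\le C\epsilon e^{-\mu m}|b|$. The wall integral (A.4) supplies another factor $\sigma$, and so

$$\|B_j-B_j'\|\le C\epsilon^2e^{-\mu m}.\tag{A.6}$$

Let $h$ and $h'$ meet at $x_N$. For $j<N$, the matrix $B_j$ of the joined sample differs from $B_j[h]$ by $O(\epsilon^2e^{-\mu|j-N|})$. For $j>N$ it differs from $B_j[h']$ by the same amount. The leading term of (A.5) is linear in the heights, so $B_N=B_N[h]+B_N[h']+O(\epsilon^2)$. Also, $B_j[h]=0$ for $j>N$ and $B_j[h']=0$ for $j<N$.

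Moving an error from cell $j$ through the product to the joint enlarges it by at most $e^{C\epsilon|j-N|}$. The errors therefore sum to $O(\epsilon^2)$, which proves (13).

### A.3. Scattering matrix of a block

For an incident wave $u_0=\psi_\beta$, equation (A.4) gives the exact relation

$$S_{\alpha\beta}=\delta_{\alpha\beta}+i\int_{\rm walls}\bar\psi_\alpha\,\partial_\perp u\,ds .\tag{A.7}$$

Since $\psi_\alpha=O(\sigma)$ on the walls, we need $u$ only to first order.

**The first-order field.** Let $G$ be the outgoing Green operator of the flat strip. Then $v=u_0+GVv$, and $GV$ has norm $O(K\epsilon)$ with respect to $\sup_j\|\cdot\|_j$.

Let $V_1$ be the part of $V$ linear in $X$. Inside a half-disc, $V_1=2k^2a\,{\rm Re}(1/w)$ and

$$|(V-V_1)u_0|\le C\min(|a|,a^2/|w|),$$

which has $L^4$ norm $O(\sigma^{3/2})$. Outside the half-discs the difference is $O(\epsilon^2)$. Since $K^2\epsilon^2\le CK\sigma^{3/2}$, we obtain in the $C^1$ norm

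$$v=u_0+v_1+O(K\sigma^{3/2}),\qquad v_1=GV_1u_0=O(K\epsilon).\tag{A.8}$$

The function $u_0\circ\Phi$ solves the transformed differential equation. Linearizing this statement gives $V_1u_0=-(\nabla^2+k^2)(X\cdot\nabla u_0)$. Thus $u_1=v_1-X\cdot\nabla u_0$ is the bounded outgoing solution of the Helmholtz equation in the flat strip with boundary values $-h^\pm g_\beta^\pm$.

Consequently $\partial_\perp u_1=-\Lambda(hg_\beta)$, where $\Lambda$ is the Dirichlet-to-Neumann operator of the strip. In Fourier space, with $s$ as in (7),

$$\Lambda_{\pm\pm}=s\coth s,\qquad\Lambda_{\pm\mp}=-s/\sinh s .$$

At a distance $\varrho$ from the nearest jump, the standard derivative estimates give $\nabla u_1=O(K\epsilon/\varrho)$ and $\nabla^2u_1=O(K\epsilon/\varrho^2)$. We now split (A.7) at the distance $\eta=\sqrt\sigma$ from the jumps.

**Away from the jumps.** For $\varrho>\eta$ we undo the map $\Phi$, which moves points by $O(\epsilon)$. Equations (A.2) and (A.8) give

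$$\partial_\perp u=g_\beta-\Lambda(hg_\beta)+O(K\sigma^{3/2}+K\epsilon^2/\varrho^2),$$

while $\bar\psi_\alpha=h\bar g_\alpha+O(\sigma^3)$. The resulting error in (A.7) is $O(K\sigma^{5/2}\ell^2)$ per cell.

**Near a jump.** We parametrize the wall by real $w$, so that $x=x_j+{\rm Re}\,F(w)$. Conformal invariance and (A.8) give $\partial_\perp u\,ds=[g_\beta(x)+O(K\epsilon)]\,dw$. Also, $\bar\psi_\alpha=-{\rm Im}F\;\bar g_\alpha(x)+O(\sigma^3)$. With $f=\bar g_\alpha g_\beta$, this part of the wall contributes

$$\int_{|x-x_j|<\eta}hf\,dx-f(x_j)\int{\rm Im}F\,(dw-dx)+O(K\sigma\epsilon\eta).$$

We have replaced $f(x)$ by $f(x_j)$ in the second term, using $\int|x-x_j|\,|dw-dx|=O(\sigma\eta)$.

By (A.2), the limits of integration are

$$w_\mp=\mp\eta-a\ln(2\eta/|a|)+O(\epsilon^2/\eta).$$

The function ${\rm Im}F+h^-_{j+1}$ equals $\pi a$ for $w<-|a|$ and vanishes for $w>|a|$. In between it equals $\sqrt{a^2-w^2}+a\arccos(w/|a|)$. Its integral over $dw$ is therefore $-\pi aw_-+\pi a^2/2$, and its integral over $dx$ is $\pi a\eta$. Hence

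$$\int{\rm Im}F\,(dw-dx)=\frac{J^2}\pi\ln\frac{2\pi\sqrt e\,\eta}{|J|}+O(\sigma\epsilon^2/\eta).$$

**Result.** The errors of all cells add up to $O(K^2\sigma^{5/2}\ell^2)=O(\epsilon^2)$. We obtain (14) with

$$S^{(2)}_{\alpha\beta}=-i\sum_{\rm walls}\Big[\int_{\varrho>\eta}h\bar g_\alpha\,\Lambda(hg_\beta)\,dx+\sum_j\frac{J_j^2}\pi\,(\bar g_\alpha g_\beta)(x_j)\ln\frac{2\pi\sqrt e\,\eta}{|J_j|}\Big].\tag{A.9}$$

The estimate for $\nabla u_1$ shows that $S^{(2)}=O(K^2\epsilon^2)$.

### A.4. Ensemble average and cutoff

In the mean of the integral in (A.9), only pairs of points on the same step contribute. All interior jumps have the same law, and we assign half of each to the two adjacent steps. The two outermost jumps cause a correction $O(\sigma^2\ell)$. Translation by $\Delta$ then gives (15).

To evaluate the contribution of one step, let $f$ and $\tilde f$ be smooth on $[0,\Delta]$ and zero outside, and let $\hat f(q)=\int fe^{-iqx}dx$. Put $E=(\tilde ff)(0)+(\tilde ff)(\Delta)$. For a diagonal element of $\Lambda$,

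$$\int_\eta^{\Delta-\eta}\tilde f\,\Lambda f\,dx+\frac E\pi\ln(\eta\,e^{\gamma_E}Q)=\int_{-Q}^Q\frac{dq}{2\pi}\,\hat{\tilde f}(-q)\Lambda(q)\hat f(q)+O\Big(\eta\ln\frac1\eta+\frac1Q\Big).\tag{A.10}$$

The off-diagonal elements have smooth kernels, and for them (A.10) holds without the logarithmic term.

To verify (A.10), note that $\Lambda(q)-|q|=O(1/|q|)$ at large $q$. Parseval's identity applies directly to this difference, so it suffices to treat $\Lambda=|q|$, whose kernel is $-1/[\pi(x-x')^2]$. Parseval's identity also applies if one of the two functions vanishes at both ends, or if their supports are disjoint. By bilinearity and reflection symmetry, the limiting difference of the two sides is then a constant times $E$. For $f=\tilde f=1$, both sides equal $(2/\pi)[\ln(Q\Delta)+\gamma_E]$ up to the stated error. The constant is therefore zero.

For $\alpha,\beta=\pm n$, the product $\bar g_\alpha g_\beta$ is the same on both walls. Per step, and on average over the walls, the jump terms of (A.9) contribute $\sigma^2(E/\pi)\ln(2\pi\sqrt e\,\eta/J_*)$. This is exactly $\sigma^2$ times the logarithmic term of (A.10) when $Q$ is given by (8).

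The sum over both walls, weighted with the covariance of the heights, turns $\Lambda$ into $P_n\lambda_n$. For the exponentials $f=e^{ik_\beta x}$ and $\tilde f=e^{-ik_\alpha x}$ at $\Delta=\Delta_0$, and for $\beta=n$,

$$\hat{\tilde f}(-q)\hat f(q)=\Delta\,W(q-k_n)\times\begin{cases}1,&\alpha=n,\\ (q-k_n)/(q+k_n),&\alpha=-n.\end{cases}$$

The case $\beta=-n$ follows from $q\to-q$. A nonzero detuning changes the sum over the block by $O(K^2\sigma^2\ell|\vartheta|)$, which is within the error. This proves (16).

### A.5. Limits of the line shape

Put $\omega=1-\vartheta/\kappa$, so that $\zeta=i\omega\kappa+O(\sigma^2)$.

For $|\omega|>1$, the anti-Hermitian part of $H/\kappa$ is definite, uniformly for small $\sigma$. On finite sequences, $H/\kappa$ converges to a bounded, invertible, anti-Hermitian matrix. Hence $\kappa y_1$ has a purely imaginary limit, and ${\rm Re}\,\mathcal F=o(\kappa)$.

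For $D=0$, equation (24) follows directly from (12). At $\vartheta=0$ we have $\zeta=i\Sigma_f$, so the radicand is approximately $2\kappa(\Sigma_b-\Sigma_f)$. The difference $\Sigma_b-\Sigma_f$ is $O(\sigma^2)$, and by (10) its imaginary part is at least $c\sigma^2$. This gives the order $\sigma^2\ell^{1/2}$.

For $D>0$ we use Schläfli's integral [15],

$$I_\nu(\tau)=\frac1{2\pi i}\int_{\infty-i\pi}^{\infty+i\pi}e^{\tau\cosh w-\nu w}\,dw,\qquad{\rm Re}\,\tau>0 .$$

Here $\tau=\tau_0+O(1)$ and $\nu=i\omega\tau_0+O(1)$, with $\tau_0=\kappa/D\to\infty$. The large part of the exponent is $\tau_0(\cosh w-i\omega w)$, and the integrand of $I_{\nu+1}$ has the extra factor $e^{-w}$.

For $0\le\omega<1$, put $\theta=\arcsin\omega$ and use the path

$$\infty-i\pi\;\to\;-i\pi\;\to\;i(\pi-\theta)\;\to\;\infty+i(\pi-\theta).$$

The real part of the exponent has its only maximum at the saddle $w=i\theta$. Laplace's method gives $I_{\nu+1}/I_\nu\to e^{-i\theta}$, and so ${\rm Re}\,\mathcal F\simeq\kappa\sqrt{1-\omega^2}$. Negative $\omega$ is treated with the mirrored path. This proves (24).

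For $\omega=1$, put $w=i\pi/2+w'$. Up to a constant, the exponent is $i\tau_0w'^3/6+\dots$. The path arrives along $\arg w'=-\pi/2$ and leaves along $\arg w'=\pi/6$. Integration along these two rays gives

$$\frac{I_{\nu+1}}{I_\nu}=-i+e^{i\pi/3}\Big(\frac6{\tau_0}\Big)^{1/3}\frac{\Gamma(2/3)}{\Gamma(1/3)}+O(\tau_0^{-2/3}),$$

from which (25) follows.

## References

[1] Bass F G and Fuks I M 1979 *Wave Scattering from Statistically Rough Surfaces* (New York: Pergamon)

[2] Doppler J, Méndez-Bermúdez J A, Feist J, Dietz O, Krimer D O, Makarov N M, Izrailev F M and Rotter S 2014 *New J. Phys.* **16** 053026 (arXiv:1312.7458)

[3] Rendón M, Izrailev F M and Makarov N M 2007 *Phys. Rev. B* **75** 205404; 2011 *Phys. Rev. E* **84** 051131

[4] Dietz O *et al* 2012 *Phys. Rev. B* **86** 201106(R)

[5] Dietz O, Kewes G, Neitzke O and Benson O 2015 arXiv:1506.01206

[6] Alonso R, Borcea L and Garnier J 2011 arXiv:1111.1118

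[7] Díaz M, Mello P A, Yépez M and Tomsovic S 2011 arXiv:1107.4991; 2014 arXiv:1411.6734

[8] Herrera-González I F, Izrailev F M and Makarov N M 2013 arXiv:1307.3202

[9] Marcuvitz N 1951 *Waveguide Handbook* (New York: McGraw-Hill)

[10] Bocquet M 1999 *Nucl. Phys. B* **546** 621 (arXiv:cond-mat/9810225)

[11] Combes J M and Thomas L 1973 *Commun. Math. Phys.* **34** 251

[12] Derrida B and Gardner E 1984 *J. Physique* **45** 1283

[13] Yariv A 1973 *IEEE J. Quantum Electron.* **9** 919

[14] Gilbarg D and Trudinger N S 2001 *Elliptic Partial Differential Equations of Second Order* (Berlin: Springer) chapters 8 and 9

[15] Olver F W J *et al* (eds) 2010 *NIST Handbook of Mathematical Functions* (Cambridge: Cambridge University Press) §10.32
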